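\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Typ}{\mathcal{T}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Polynomial Lower Bounds for Edge Connectivity\\ via Hidden Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a quantum algorithm with access to the bilinear or quadratic form of a random $0/1$ matrix needs polynomially many queries to notice a nonzero entry on its diagonal. The proof follows the off-diagonal entries in the Fourier basis and bounds how much they forget about past queries. From this result and a companion classical argument, we obtain the following lower bounds for computing the edge connectivity of a \emph{simple} graph on $n$ vertices.
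\begin{itemize}
\item $\Omega(n^{1/3}/\log^{2/3}n)$ \emph{quantum cut queries}. Lee, Santha, and Zhang [SODA'21] asked whether polylogarithmically many queries suffice, and this answers their question in the negative. The bound also holds for computing the minimum degree or the number of edges.
\item $\Omega(n^{1/4}/\log n)$ \emph{randomized matrix-vector queries} to the adjacency matrix, and $\Omega(n^{1/6}/\log^{5/3}n)$ \emph{quantum} ones.
\end{itemize}
To our knowledge, no polynomial lower bound was known in any of these three models. The best upper bound in each of them is $\tilde O(\sqrt n)$, due to Apers et al.\ [FOCS'22]. Their conjecture that this is tight for quantum cut queries remains open.
\end{abstract}

\tableofcontents

\section{Introduction and Related Work}

The \emph{edge connectivity} $\lambda(G)$ of a simple graph $G$ is the size of its minimum cut. How much must one learn about $G$ to compute it? A standard way to ask this is through \emph{cut queries}: the algorithm names a vertex set and is told how many edges leave it. Minimum cut then becomes a basic instance of symmetric submodular minimization with an evaluation oracle. Classically, about $n$ queries are needed even to decide whether $G$ is connected. A quantum algorithm can decide that with polylogarithmically many queries, and it has been open whether the same exponential speedup extends to edge connectivity. We prove that it does not. Section~\ref{sec:related} reviews earlier work, Section~\ref{sec:results} states our bounds model by model, and Section~\ref{sec:nutshell} describes the method.

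\subsection{Related Work}\label{sec:related}

Three lines of work lead to our question.

(I) Rubinstein, Schramm, and Weinberg~\cite{RSW18} computed the edge connectivity with $\tilde O(n)$ randomized cut queries, and Mukhopadhyay and Nanongkai~\cite{MN20} extended this to weighted graphs. Apers et al.~\cite{AEG22} reduced the bound for simple graphs to $O(n)$. The best deterministic bound is $\tilde O(n^{3/2})$~\cite{KM26,Lee26}. A randomized lower bound of $\Omega(n/\log n)$ follows from the communication complexity of connectivity~\cite{BFS86}.

(II) Lee, Santha, and Zhang~\cite{LSZ21} found a spanning forest with polylogarithmically many \emph{quantum} cut queries, and posed the corresponding question for minimum cut as an open problem. Auza and Lee~\cite{AL21} improved their algorithm and derived it from a classical one that uses matrix-vector queries. Apers et al.~\cite{AEG22} then computed the edge connectivity with $\tilde O(\sqrt n)$ quantum cut queries, or as many matrix-vector queries.

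(III) Lower bounds for such global queries are known for problems of linear algebra. Sun et al.~\cite{SWYZ19} showed that the trace of an $n\times n$ matrix with entries in $\{0,\dots,n^3\}$ requires $\Omega(n/\log n)$ randomized matrix-vector queries. Childs, Hung, and Li~\cite{CHL21} proved linear quantum lower bounds over finite fields, and Childs~\cite{Chi26} recently treated real matrices. These results do not cover $0/1$ matrices whose products are returned over the integers, which is what a simple graph provides.

\subsection{Our Results}\label{sec:results}

Table~\ref{tab:results} collects the bounds. All algorithms may err with probability $1/3$, and only their queries are counted. A quantum oracle adds the answer to a register, modulo a number larger than every possible answer.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Queries & Upper bound & Previous lower bound & Our lower bound\\
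\midrule
quantum cut & $\tilde O(\sqrt n)$~\cite{AEG22} & no polynomial bound & $\Omega(n^{1/3}/\log^{2/3}n)$\\
randomized matrix-vector & $\tilde O(\sqrt n)$~\cite{AEG22} & no polynomial bound & $\Omega(n^{1/4}/\log n)$\\
quantum matrix-vector & $\tilde O(\sqrt n)$~\cite{AEG22} & no polynomial bound & $\Omega(n^{1/6}/\log^{5/3}n)$\\
\bottomrule
\end{tabular}
\caption{The query complexity of edge connectivity on simple $n$-vertex graphs.}
\label{tab:results}
\end{table}

\subsubsection{Lower Bounds for Quantum Cut Queries}

\paragraph{Setting} A query is a vertex set $S$, and the answer is the number $\cut_G(S)$ of edges with exactly one endpoint in $S$. Queries may be made in superposition.

\paragraph{State of the Art} Apers et al.~\cite{AEG22} list $\Omega(1)$ as the lower bound for edge connectivity. They conjecture that even the minimum degree requires $\Omega(\sqrt n)$ queries. Each query gives one degree, but the usual bound for unstructured search does not apply, because a query to a large set depends on many degrees at once. The usual reduction from communication also gives nothing: a quantum query occupies $n$ qubits, and the whole problem has a classical protocol with $\tilde O(n)$ bits. Quantum lower bounds for local queries~\cite{ApL21} do not transfer either.

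\paragraph{Our Contribution} We resolve the question of Lee, Santha, and Zhang, using only simple graphs.

\begin{theorem}\label{thm:cut}
Every quantum algorithm that computes the edge connectivity of simple $n$-vertex graphs makes $\Omega(n^{1/3}/\log^{2/3}n)$ cut queries. The same holds for the minimum degree and for the number of edges.
\end{theorem}

The bound carries over to finding a minimum cut, since one more query gives its value. It also holds for minimizing a symmetric submodular function with values in $\{0,\dots,n^2\}$ over the nonempty proper subsets of $[n]$. We do not prove the conjectured exponent $1/2$.

\subsubsection{Lower Bounds for Matrix-Vector Queries}

\paragraph{Setting} A query is a vector $y\in\bits^n$, and the answer is the integer vector $Ay$, where $A$ is the adjacency matrix of the graph.

\paragraph{State of the Art} One query gives all the degrees, and $O(\log^4 n)$ queries give a spanning forest~\cite{AL21}. For edge connectivity, the best bound is $\tilde O(\sqrt n)$~\cite{AEG22}. The lower bound of~\cite{SWYZ19} for connectivity concerns one-sided products with a biadjacency matrix, and its instances are solved by one query to $A$~\cite{AL21}.

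\paragraph{Our Contribution} Edge connectivity is polynomially hard here too, although the minimum degree is free.

\begin{theorem}\label{thm:mv}
Computing the edge connectivity of simple $n$-vertex graphs requires $\Omega(n^{1/4}/\log n)$ randomized matrix-vector queries, and $\Omega(n^{1/6}/\log^{5/3}n)$ quantum matrix-vector queries.
\end{theorem}

\subsection{Our Method, In a Nutshell}\label{sec:nutshell}

Our quantum bounds come from one problem. An $N\times N$ matrix has random bits off the diagonal, and its diagonal is either zero or contains a single $1$. The algorithm must decide which, from values of the associated form.

We keep the random bits in a quantum register and view it in the Fourier basis modulo $q$. There it holds a matrix $P$ with no diagonal, and each query adds the off-diagonal part of a rank-one matrix to $P$. Let $K$ be the sum of these rank-one matrices. A $1$ in position $(i,i)$ of the input acts only through the phase $e^{2\pi\mathrm{i}K_{ii}/q}$. If this phase can be predicted from $P$, then it can be moved into a register that the algorithm never touches, and so the algorithm cannot see it.

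If the off-diagonal entries were uniform modulo $q$, then $P$ would start at zero and would record $K$ exactly off the diagonal. With $0/1$ entries, every entry of $P$ starts with noise of constant magnitude. We deal with this in three steps.

(A) We discard a negligible set of initial values of $P$. Afterwards, any two query histories of length $T$ that end at the same $P$ differ by a low-rank matrix that is small off the diagonal, on every large principal submatrix.

(B) We show that the diagonal phases of such a matrix have total squared size $O(T^2\log^2N)$. Thus $P$ predicts the average phase with mean squared error $O(T^2\log^2N/N)$.

(C) A good prediction at the end is not enough, because histories interfere. We build a classical Markov chain that has the same one-step statistics as the quantum computation, and predict the phase at each time by its conditional expectation. The squared errors of a hybrid argument then telescope to the final mean squared error. This gives $T\cdot T^2\log^2N=\Omega(N)$.

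\paragraph{Related Techniques} Holding the input in superposition is the starting point of the adversary method~\cite{Amb02}, and reading that register in the Fourier basis is the idea behind Zhandry's compressed oracles~\cite{Zha19}. That $T$ queries reach only frequencies of rank at most $T$ is used in~\cite{CHL21,Chi26}. Step (C) is a variant of the hybrid argument of~\cite{BBBV97}. Step (B) is a modular analogue of the fact that perturbed identity matrices have high rank~\cite{Alo09}, and it uses the entropy inequality behind Chang's lemma~\cite{IMR14}. A reduction from minimum degree to edge connectivity appears in~\cite{AEG22}. Our classical bound follows the familiar pattern of embedding set disjointness in a graph, as in~\cite{ER18}.

\paragraph{Roadmap} Section~\ref{sec:diag} proves the lower bound for matrices. Section~\ref{sec:outline} explains how matrices are turned into graphs, and Sections~\ref{sec:cut} and~\ref{sec:mv} prove Theorems~\ref{thm:cut} and~\ref{thm:mv}.

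\section{Our Hidden Diagonal Bound}\label{sec:diag}

\paragraph{Basic Definitions and Notations} Fix $N\ge2$, and let $q=N^2+1$ and $\omega=e^{2\pi\mathrm{i}/q}$. For $a\in\Z_q$, let
\[
\Delta(a)=|\omega^a-1|^2=2-2\re\omega^a\in[0,4].
\]
We treat two variants together. They differ in the set $F$ of off-diagonal positions and in the pairs $(x,y)$ that may be queried.
\begin{itemize}
\item \emph{Bilinear}: $F=\{(u,v)\in[N]^2:u\ne v\}$, and all pairs $x,y\in\bits^N$ are legal.
\item \emph{Quadratic}: $F=\{(u,v)\in[N]^2:u<v\}$, and only the pairs with $x=y\in\bits^N$ are legal.
\end{itemize}
An input consists of $w\in\bits^F$ and $z\in\bits^N$. The answer to a legal query is
\[
f_{w,z}(x,y)=\sum_{(u,v)\in F}w_{uv}x_uy_v+\sum_{u\in[N]}z_ux_uy_u\ \in\{0,\dots,q-1\}.
\]
In the \emph{hidden diagonal problem}, $z$ is promised to be $0$ or a unit vector $e_i$, and the algorithm must accept if and only if $z\neq0$.

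An \emph{$L$-sum} is a matrix $K=\sum_{j=1}^Lk_jx_jy_j^{\top}\in\Z_q^{N\times N}$, where $k_j\in\Z_q$ and each $(x_j,y_j)$ is legal. We write $K_F$ for its restriction to $F$. For $S\subseteq[N]$ and $u\in S$, define
\[
\wt_S(K)=\sum_{e\in F\cap S^2}\Delta(K_e),\qquad
\rho_S(u)=\sum_{v\in S\setminus\{u\}}\Delta(K_{uv}).
\]
In the quadratic variant $K$ is symmetric. Hence, in both variants,
\begin{equation}\label{eq:rows}
\wt_S(K)\ge\tfrac12\sum_{u\in S}\rho_S(u).
\end{equation}

\subsection{Proof Outline}

The section is devoted to the following statement.

\begin{theorem}\label{thm:diag}
In both variants, every quantum algorithm for the hidden diagonal problem makes $\Omega(N^{1/3}/\log^{2/3}N)$ queries.
\end{theorem}

The three steps of the proof are linked by one property of $L$-sums.

\begin{definition}
An $L$-sum $K$ is \emph{light} if $\wt_S(K)\le128L|S|$ for every $S\subseteq[N]$ with $|S|\ge L$.
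\end{definition}

Section~\ref{sec:noise} shows that typical Fourier noise can conceal only light sums. Section~\ref{sec:light} shows that light sums have small diagonals. Section~\ref{sec:hybrid} gives the hybrid argument, and Section~\ref{sec:together} combines the three.

\subsection{Typical noise conceals only light sums}\label{sec:noise}

Let $\nu$ be the distribution on $\Z_q^F$ with independent entries, each equal to $a\in\Z_q$ with probability $(1+\re\omega^a)/q$. Since $q\ge3$, every entry of $P\sim\nu$ satisfies $\Ex\,\omega^{P_e}=1/2$.

\begin{lemma}\label{lem:typical}
Let $L\ge2\ln(N+1)$ be an integer. There is a set $\Typ\subseteq\Z_q^F$ with $\nu(\Typ)\ge1-2e^{-L^2}$ such that the following holds. If $P,P'\in\Typ$ and $P'-P=K_F$ for an $L$-sum $K$, then $K$ is light.
\end{lemma}

\begin{proof}
Call a pair $(S,K)$ \emph{heavy} if $K$ is an $L$-sum, $|S|\ge L$, and $\wt_S(K)>128L|S|$. Define the score $\sigma_S(P)=\sum_{e\in F\cap S^2}\re\omega^{P_e}$, and let
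\[
\Typ=\{P:\ \sigma_S(P)>\sigma_S(P+K_F)\text{ for every heavy pair }(S,K)\}.
\]
If $(S,K)$ is heavy, then so is $(S,-K)$. If in addition $P$ and $P'=P+K_F$ both lie in $\Typ$, we get $\sigma_S(P)>\sigma_S(P')>\sigma_S(P)$, which is impossible. This proves the stated property of $\Typ$.

To bound $\nu(\Typ)$, fix a heavy pair with $|S|=s$ and let $P\sim\nu$. The difference $\sigma_S(P)-\sigma_S(P+K_F)$ is the sum of the independent variables $X_e=\re\big(\omega^{P_e}(1-\omega^{K_e})\big)$ over $e\in F\cap S^2$. They satisfy $|X_e|\le\sqrt{\Delta(K_e)}$ and $\Ex X_e=\Delta(K_e)/4$. By Hoeffding's inequality,
\[
\Pr\Big[\sum_eX_e\le0\Big]\le\exp\Big(-\frac{2(\wt_S(K)/4)^2}{4\wt_S(K)}\Big)=e^{-\wt_S(K)/32}\le e^{-4Ls}.
\]
This event depends only on $S$, on the coefficients $k_j$, and on the restrictions of the $x_j$ and $y_j$ to $S$. For a given $s\ge L$, the number of choices for these is at most $N^s(q4^s)^L$. This is at most $e^{3Ls}$, because $\ln N\le L/2$ and $\ln q\le L\le s$. Therefore $1-\nu(\Typ)\le\sum_{s\ge L}e^{-Ls}\le2e^{-L^2}$.
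\end{proof}

\subsection{Light sums have small diagonals}\label{sec:light}

Given an $L$-sum $K$, call an index $u\in S$ \emph{dominant in $S$} if $K_{uu}\ne0$ and $\rho_S(u)\le\Delta(K_{uu})/2$. We first bound the number of dominant indices. Let $\kappa=6L\ln(N+1)$.

\begin{lemma}\label{lem:dominant}
For every $L$-sum $K$ and every $S\subseteq[N]$, at most $\kappa$ indices are dominant in $S$.
\end{lemma}

\begin{proof}
Let $a\in\bits^N$ be uniformly random on $S$ and zero elsewhere, and let $Y=(y_j^{\top}a)_{j\le L}$. The variable $Y$ takes at most $(N+1)^L$ values, and it determines $Ka$. For $u\in S$, let
\[
\varepsilon_u=2a_u-1,\qquad b_u=\Ex\big[\Ex[\varepsilon_u\mid Y]^2\big].
\]
Pinsker's inequality gives $I(a_u;Y)\ge b_u/2$, with information measured in nats. The bits $a_u$ are independent, so
\begin{equation}\label{eq:entropy}
\sum_{u\in S}b_u\le2\sum_{u\in S}I(a_u;Y)\le2I(a;Y)\le2L\ln(N+1).
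\end{equation}
It suffices to show that $b_u\ge1/3$ for each dominant $u$.

Fix such a $u$, and write $\Delta_u=\Delta(K_{uu})>0$. Consider $Z=\omega^{(Ka)_u}=\prod_{v\in S}\omega^{a_vK_{uv}}$, which is a function of $Y$. Its factors are independent, and $|\Ex\,\omega^{a_vK_{uv}}|^2=1-\Delta(K_{uv})/4$. Using $\rho_S(u)\le\Delta_u/2\le2$, we get
\[
|\Ex[Z\varepsilon_u]|^2=\frac{\Delta_u}4\prod_{v\in S\setminus\{u\}}\Big(1-\frac{\Delta(K_{uv})}4\Big)
\ge\frac{\Delta_u}4\Big(1-\frac{\rho_S(u)}4\Big)\ge\frac{\Delta_u}8
\]
and
\[
\Ex|Z-\Ex Z|^2=1-\prod_{v\in S}\Big(1-\frac{\Delta(K_{uv})}4\Big)\le\frac{\Delta_u+\rho_S(u)}4\le\frac{3\Delta_u}8.
\]
Since $\Ex\,\varepsilon_u=0$ and $Z$ is a function of $Y$, we have $\Ex[Z\varepsilon_u]=\Ex\big[(Z-\Ex Z)\,\Ex[\varepsilon_u\mid Y]\big]$. The Cauchy--Schwarz inequality now gives $\Delta_u/8\le(3\Delta_u/8)\,b_u$, that is, $b_u\ge1/3$.
\end{proof}

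Passing to a random subset of the indices shrinks the rows and keeps their diagonal entries. So a large diagonal forces much weight off the diagonal.

\begin{lemma}\label{lem:light}
Every light $L$-sum $K$ satisfies $\sum_{u\in[N]}\Delta(K_{uu})=O(L^2\log^2N)$.
\end{lemma}

\begin{proof}
Fix $\tau\in(0,4]$, and let $S=\{u:\Delta(K_{uu})\ge\tau\}$ and $s=|S|$. We claim that
\begin{equation}\label{eq:level}
\tau s\le2^{13}\kappa L.
\end{equation}
This is clear if $s\le4\kappa$, so assume that $s>4\kappa$. In particular, $s\ge L$.

Let $S'$ contain each element of $S$ independently with probability $p=4\kappa/s$. Call $u\in S$ \emph{thin} if $p\rho_S(u)\le\tau/4$. Conditioned on $u\in S'$, the mean of $\rho_{S'}(u)$ is $p\rho_S(u)$. By Markov's inequality, a thin index therefore lies in $S'$ and is dominant in $S'$ with probability at least $p/2$. By Lemma~\ref{lem:dominant}, there are at most $2\kappa/p=s/2$ thin indices.

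Each of the other indices has $\rho_S(u)>\tau s/(16\kappa)$. By~\eqref{eq:rows} and the lightness of $K$,
\[
\frac{\tau s^2}{64\kappa}\le\wt_S(K)\le128Ls,
\]
which proves~\eqref{eq:level}. Integrating over $\tau$,
\[
\sum_u\Delta(K_{uu})\le\int_0^4\min\Big\{N,\frac{2^{13}\kappa L}{\tau}\Big\}\,d\tau\le1+2^{13}\kappa L\ln(4N).\qedhere
\]
\end{proof}

\subsection{A hybrid argument with conditional expectations}\label{sec:hybrid}

\paragraph{The algorithm and the input register} We use the standard normal form of a $T$-query algorithm. Its register has basis states $\ket{x,y,k,r}$, where $(x,y)$ is legal, $k\in\Z_q$, and $r$ is workspace. It applies unitaries $U_0,\dots,U_T$ with a query between each two consecutive ones, and then accepts according to a projector $\Pi$. A query multiplies $\ket{x,y,k,r}$ by $\omega^{kf_{w,z}(x,y)}$. This is equivalent to the additive oracle, by a Fourier transform of the answer register.

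We add an \emph{input register} with basis $\{\ket w:w\in\Z_q^F\}$, on which the $U_t$ and $\Pi$ act as the identity. For fixed $z$, a query becomes the unitary
\[
O_z\ket w\ket{x,y,k,r}=\omega^{kf_{w,z}(x,y)}\ket w\ket{x,y,k,r},
\]
where $f_{w,z}$ is evaluated modulo $q$. In the Fourier basis $\ket{\widehat P}=q^{-|F|/2}\sum_w\omega^{\langle P,w\rangle}\ket w$, this reads
\begin{equation}\label{eq:shift}
O_z\ket{\widehat P}\ket{x,y,k,r}=\omega^{k\sum_uz_ux_uy_u}\ket{\widehat{P'}}\ket{x,y,k,r},\qquad P'=P+k(xy^{\top})_F.
\end{equation}

Start the input register in an arbitrary unit vector $\chi$. Let $\psi_t$ be the joint state just after $U_t$ when $z=0$, and let $\psi_t^i$ be that state when $z=e_i$.

\paragraph{A classical chain} Let $\pi_t$ be the distribution of $(P,x,y,k)$ obtained by measuring $\psi_t$, with the input register measured in the Fourier basis. Define a random trajectory as follows. Draw $P_0$ from the $P$-marginal of $\pi_0$, so that $\Pr[P_0=P]=|\langle\widehat P|\chi\rangle|^2$. For $t=0,\dots,T-1$, draw $Q_{t+1}=(x_{t+1},y_{t+1},k_{t+1})$ from $\pi_t$ conditioned on $P=P_t$, using fresh randomness, and set
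\[
P_{t+1}=P_t+k_{t+1}(x_{t+1}y_{t+1}^{\top})_F.
\]
By~\eqref{eq:shift}, $O_0$ permutes the basis states by exactly this rule. Also, $U_{t+1}$ does not change the distribution of $P$. By induction, $P_t$ is distributed as the $P$-marginal of $\pi_t$, and hence
\begin{equation}\label{eq:law}
(P_t,Q_{t+1})\sim\pi_t\qquad\text{for all }t<T.
\end{equation}
Let $K^{(t)}=\sum_{j\le t}k_jx_jy_j^{\top}$, so that $P_t=P_0+K^{(t)}_F$.

Finally, draw $P_T$, and then draw two trajectories independently conditioned on ending at $P_T$. Let $K$ and $K'$ be their matrices $K^{(T)}$, and define
\[
v_i=\tfrac12\,\Ex\,\Delta(K_{ii}-K'_{ii}).
\]

\begin{lemma}\label{lem:hybrid}
For every $i\in[N]$, we have $\|\Pi\psi_T^i\|\le\|\Pi\psi_T\|+\sqrt{Tv_i}$.
\end{lemma}

\begin{proof}
Fix $i$, and define
\[
g_t(P)=\Ex\big[\omega^{K^{(t)}_{ii}}\,\big|\,P_t=P\big],
\]
with $g_t(P)=0$ if $\Pr[P_t=P]=0$. Let $\Gamma_t$ be the operator on the input register that multiplies $\ket{\widehat P}$ by $g_t(P)$. It has norm at most $1$, and it commutes with $\Pi$ and with every $U_j$. We will bound the error $\eta_t=\psi_t^i-\Gamma_t\psi_t$.

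\paragraph{The error of one step} We have $\eta_0=0$, since $\psi_0^i=\psi_0$ and $g_0=1$ on the support of $P_0$. Moreover,
\[
\eta_{t+1}=U_{t+1}\big(O_{e_i}\eta_t+(O_{e_i}\Gamma_t-\Gamma_{t+1}O_0)\psi_t\big).
\]
Thus $\|\eta_{t+1}\|\le\|\eta_t\|+d_t$, where $d_t=\|(O_{e_i}\Gamma_t-\Gamma_{t+1}O_0)\psi_t\|$. By~\eqref{eq:shift}, the operator in this expression maps $\ket{\widehat P}\ket{x,y,k,r}$ to
\[
\big(\omega^{kx_iy_i}g_t(P)-g_{t+1}(P')\big)\ket{\widehat{P'}}\ket{x,y,k,r},
\]
where $x_i$ and $y_i$ denote the $i$th coordinates of $x$ and $y$. Distinct basis states have orthogonal images. So~\eqref{eq:law} gives
\[
d_t^2=\Ex\,|Z_t-g_{t+1}(P_{t+1})|^2,\qquad\text{where }Z_t=\omega^{k_{t+1}(x_{t+1})_i(y_{t+1})_i}\,g_t(P_t).
\]

\paragraph{The squared errors telescope} Given $P_t$, the query $Q_{t+1}$ is independent of $K^{(t)}$. Hence
\[
Z_t=\Ex\big[\omega^{K^{(t+1)}_{ii}}\,\big|\,P_t,Q_{t+1}\big].
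\]
Since $P_{t+1}$ is a function of $(P_t,Q_{t+1})$, the tower property gives $g_{t+1}(P_{t+1})=\Ex[Z_t\mid P_{t+1}]$. Conditional expectation is an orthogonal projection, and $|Z_t|=|g_t(P_t)|$. Therefore
\[
d_t^2=\Ex|g_t(P_t)|^2-\Ex|g_{t+1}(P_{t+1})|^2.
\]
Summing over $t$,
\[
\sum_{t<T}d_t^2=1-\Ex|g_T(P_T)|^2=\tfrac12\,\Ex\big|\omega^{K_{ii}}-\omega^{K'_{ii}}\big|^2=v_i,
\]
where the middle equality uses that $K$ and $K'$ are independent given $P_T$. By the Cauchy--Schwarz inequality, $\|\eta_T\|\le\sum_td_t\le\sqrt{Tv_i}$. Consequently,
\[
\|\Pi\psi_T^i\|\le\|\Gamma_T\Pi\psi_T\|+\|\eta_T\|\le\|\Pi\psi_T\|+\sqrt{Tv_i}.\qedhere
\]
\end{proof}

\subsection{Combining the three steps}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Let $N$ be large, and consider a $T$-query algorithm with error at most $1/3$. By adding idle queries, we may assume that $T\ge\ln(N+1)$. Let $L=2T$, and let $\Typ$ be the set from Lemma~\ref{lem:typical}.

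Suppose first that the input register starts in $\varphi=2^{-|F|/2}\sum_{w\in\bits^F}\ket w$. The acceptance probability is then the average of the acceptance probabilities over all $w\in\bits^F$. So it is at most $1/3$ for $z=0$, and at least $2/3$ for each $z=e_i$. The Fourier coefficients of $\varphi$ satisfy
\[
|\langle\widehat P|\varphi\rangle|^2=\prod_{e\in F}\frac{|1+\omega^{-P_e}|^2}{2q}=\nu(P).
\]
Let $\chi$ be the normalized projection of $\varphi$ onto the span of $\{\ket{\widehat P}:P\in\Typ\}$. Then
\[
\|\varphi-\chi\|^2=2-2\sqrt{\nu(\Typ)}\le4e^{-L^2}\le10^{-4}.
\]
Starting from $\chi$ instead of $\varphi$ thus changes each final state by at most $1/100$ in norm. Applying Lemma~\ref{lem:hybrid} to $\chi$, we obtain, for every $i$,
\[
\sqrt{Tv_i}\ge\sqrt{2/3}-\sqrt{1/3}-2/100>1/5.
\]
Hence $\sum_iv_i\ge N/(25T)$.

Now consider the two trajectories in the definition of $v_i$. They start at points $P_0,P_0'\in\Typ$ and end at the same point, so $P_0'-P_0=(K-K')_F$. The matrix $K-K'$ is an $L$-sum, and it is light by Lemma~\ref{lem:typical}. Lemma~\ref{lem:light} therefore gives
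\[
\sum_iv_i=\tfrac12\,\Ex\sum_i\Delta\big((K-K')_{ii}\big)=O(T^2\log^2N).
\]
The two estimates together give $T^3\log^2N=\Omega(N)$.
\end{proof}

\section{General Reduction Outline}\label{sec:outline}

A simple graph has no loops, so the diagonal cannot be planted in it directly. Instead, we let the diagonal appear as a shortfall in the size of a cut. Each of our reductions has three steps.
\begin{enumerate}
\item Learn the row and column sums of the input matrix, \emph{including} the diagonal. This is cheap.
\item Give each index $i$ a set of vertices, and let the off-diagonal entries define edges between these sets. Add edges from each set to a large clique, as many as would bring its cut to a common size $D$ if the diagonal were zero. A nonzero diagonal entry then yields a cut smaller than $D$.
\item Run the graph algorithm. The added edges are known, so its queries can be answered from the matrix.
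\end{enumerate}
For cut queries, each set is a single vertex. For matrix-vector queries, the degrees are easy to read, so each set is a clique and the small cut has many vertices on both sides.

The quantum reductions use the following form of the Bernstein--Vazirani algorithm.

\begin{lemma}[{\cite[Lemma 9]{LSZ21}}]\label{lem:BV}
Let $s\in\{0,\dots,q-1\}^N$, and suppose that an oracle returns $\sum_{u\in X}s_u\bmod q$ for any $X\subseteq[N]$. A quantum algorithm can learn $s$ without error using $O(\log q)$ queries.
\end{lemma}

As this algorithm is exact, it can be run in superposition and then uncomputed. We always uncompute intermediate answers when simulating a quantum query, which costs a factor of two.

\section{Minimum Cut in the Quantum Cut Query Model}\label{sec:cut}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $N=\lfloor(n-1)/4\rfloor\ge2$ and $D=3N$. Take an instance $(w,z)$ of the quadratic hidden diagonal problem. Let $H$ be the simple graph on $U=[N]$ whose edges are the pairs with $w_{uv}=1$. For $X\subseteq U$, write $f(X)$ for the answer to the indicator vector of $X$. It equals the number of edges of $H$ inside $X$ plus $\sum_{u\in X}z_u$. Set $s_u=\deg_H(u)+2z_u$, so that $0\le s_u\le N+1$. Counting edges gives
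\begin{align}
\sum_{u\in X}s_u&=f(U)+f(X)-f(U\setminus X),\label{eq:sums}\\
\cut_H(X)&=f(U)-f(X)-f(U\setminus X).\label{eq:cutH}
\end{align}
By~\eqref{eq:sums} and Lemma~\ref{lem:BV}, we can learn $s$ with $O(\log N)$ queries.

\paragraph{The graph} Add to $H$ a clique $R$ on $n-N\ge D+1$ new vertices, in a fixed order. Join each $u\in U$ to the first $D-s_u$ vertices of $R$. The resulting graph $G$ is simple, and $\deg_G(u)=D-2z_u$ for $u\in U$.

A cut that splits $R$ has at least $|R|-1\ge D$ edges. Every other cut has a side $X\subseteq U$. If $|X|\ge2$, then at least $2(2N-1)\ge D$ edges join $X$ to $R$. If $X=\{u\}$, the cut has $D-2z_u$ edges. So both the edge connectivity and the minimum degree of $G$ equal $D$ when $z=0$, and $D-2$ otherwise. Furthermore, the number of edges of $G$ is
\[
\binom{|R|}2+\sum_{u\in U}(D-s_u)+\frac12\sum_{u\in U}s_u-\sum_{u\in U}z_u.
\]
Once $s$ is known, each of these three quantities determines whether $z=0$.

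\paragraph{Simulating a query} All edges of $G$ outside $H$ are determined by $s$. Thus $\cut_G(S)$ is $\cut_H(S\cap U)$ plus a known function of $S$. By~\eqref{eq:cutH}, a quantum cut query to $G$ costs $O(1)$ queries to $f$. An algorithm that makes $T$ cut queries therefore solves the hidden diagonal problem with $O(T+\log N)$ queries, and Theorem~\ref{thm:diag} gives $T=\Omega(n^{1/3}/\log^{2/3}n)$.
\end{proof}

\begin{remark}
The construction works for every $N$ with $2\le N\le(n-1)/4$. Hence, for these $N$, distinguishing edge connectivity $3N$ from $3N-2$ requires $\Omega(N^{1/3}/\log^{2/3}N)$ quantum cut queries, however large $n$ is.
\end{remark}

\section{Minimum Cut in the Matrix-Vector Model}\label{sec:mv}

Both parts of Theorem~\ref{thm:mv} use the same graph. For $M,M'\in\bits^{N\times N}$, let $s_i$ be the $i$th row sum plus the $i$th column sum of $M+M'$. Then $0\le s_i\le4N$.

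\begin{lemma}\label{lem:graph}
Let $n\ge(N+1)(8N+3)$. For all $M,M'\in\bits^{N\times N}$, there is a simple $n$-vertex graph $G(M,M')$ with edge connectivity
\[
8N-2\max_i\,(M_{ii}+M'_{ii}).
\]
Given $s$, a matrix-vector query to this graph can be answered from one product of each of $M$, $M^{\top}$, $M'$, and $M'^{\top}$ with a $0/1$ vector determined by the query.
\end{lemma}

\begin{proof}
Let $D=8N$. Split the vertices into sets $C_1,\dots,C_N$ of size $D+3$ and a set $R$ of size at least $D+3$. Mark four distinct vertices $a_i,b_i,a_i',b_i'$ in each $C_i$. The edges are as follows.
\begin{itemize}
\item For all $i$ and $j$, including $i=j$, the pair $a_ib_j$ is an edge if and only if $M_{ij}=1$, and the pair $a_i'b_j'$ is an edge if and only if $M'_{ij}=1$.
\item Every other pair inside a set $C_i$ is an edge, and $R$ is a clique.
\item The first $D-s_i$ vertices of $C_i$ are matched to the first $D-s_i$ vertices of $R$.
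\end{itemize}
Each $C_i$ is a clique on $D+3$ vertices with at most two edges removed. So a cut that splits some $C_i$, or splits $R$, has at least $D$ edges. Every other cut has a side that is a union of sets $C_i$. Each $C_i$ sends $D-s_i\ge D/2$ edges to $R$, so a union of two or more has at least $D$ outgoing edges. A single $C_i$ sends $s_i-2(M_{ii}+M'_{ii})$ edges to the other sets $C_j$, and so its cut has size $D-2(M_{ii}+M'_{ii})$. This proves the formula.

The edges of the second and third kinds are determined by $s$. Those of the first kind form four blocks of the adjacency matrix, equal to $M$, $M^{\top}$, $M'$, and $M'^{\top}$. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mv}]
Note that $s$ itself is obtained by multiplying the four matrices by the all-ones vector.

\paragraph{Quantum queries} Let $N=\Theta(\sqrt n)$ be the largest value allowed by Lemma~\ref{lem:graph}. Take an instance $(w,z)$ of the bilinear hidden diagonal problem. Let $M$ have off-diagonal entries $w$ and diagonal $z$, and let $M'=0$. The edge connectivity of $G(M,M')$ determines whether $z=0$.

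Since $f_{w,z}(x,y)=x^{\top}My$, the oracle gives the subset sums of $My$ and of $M^{\top}x$. By Lemma~\ref{lem:BV}, each such product can be computed in superposition with $O(\log N)$ queries. An algorithm that makes $T$ quantum matrix-vector queries thus solves the hidden diagonal problem with $O((T+1)\log N)$ queries. Theorem~\ref{thm:diag} gives $T=\Omega(N^{1/3}/\log^{5/3}N)=\Omega(n^{1/6}/\log^{5/3}n)$.

\paragraph{Randomized queries} Let $N=m^2$ be the largest square allowed by Lemma~\ref{lem:graph}, so that $m=\Theta(n^{1/4})$. Alice holds $\alpha\in\bits^{m\times m}$ and Bob holds $\beta\in\bits^{m\times m}$. Deciding whether $\alpha_{ab}=\beta_{ab}=1$ for some $(a,b)$ is set disjointness on $m^2$ elements. With error $1/3$, it requires $\Omega(m^2)$ bits of communication, even with public randomness~\cite{KS92,Raz92}.

Identify $[N]$ with $[m]^2$, and define
\[
M_{(a,b),(c,d)}=\alpha_{ad},\qquad M'_{(a,b),(c,d)}=\beta_{ad}.
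\]
The diagonal entries of $M$ and $M'$ at $(a,b)$ are $\alpha_{ab}$ and $\beta_{ab}$. So $G(M,M')$ has edge connectivity $8N-4$ if and only if the two sets intersect.

The players simulate the algorithm together, using public randomness, so that both know every query. For any $y\in\bits^N$, the entry of $My$ at $(a,b)$ depends only on $a$, and the entry of $M^{\top}y$ at $(c,d)$ depends only on $d$. Alice can therefore send either product as $m$ integers between $0$ and $N$, and Bob can do the same for $M'$. An algorithm that makes $T$ queries gives a protocol with $O((T+1)m\log m)$ bits. Hence $T=\Omega(m/\log m)=\Omega(n^{1/4}/\log n)$.
\end{proof}

\end{document}
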